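\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\I}{\operatorname{I}}
\title{Arithmetic pseudo-Frobenius numbers and one unique factorization}
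\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H=\langle a_1,\ldots,a_n\rangle$ be a numerical semigroup of
embedding dimension $n$ whose pseudo-Frobenius numbers form an
arithmetic progression of length $r\ge2$. Cuong, Kien, Matsuoka, and
Truong conjectured that, when $r=n-1$, the defining ideal of $H$ is
generated by the $2\times2$ minors of a $2\times n$ matrix.
We prove this for every $n$ under the assumption that just one of the
numbers $f+a_i$, with $f$ a pseudo-Frobenius number, has a unique
factorization. In fact, this assumption forces $r\le n-1$, with equality
exactly in the determinantal case.
As an application, a theorem of Murai and Takahashi on Ap\'ery sets with
unique factorizations extends from $n=4$ to all $n$.
We do not prove the conjecture without the assumption. For $n=5$, the
first open case, we show that the conjecture is equivalent to the
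existence of such a number $f+a_i$.
\end{abstract}
\maketitle

\section{Introduction}

The pseudo-Frobenius numbers of a numerical semigroup record the degrees
of the last syzygies of its semigroup ring. In general they say little
about the defining equations.
For three generators, however, Herzog showed that a semigroup with two
pseudo-Frobenius numbers is defined by the maximal minors of a $2\times3$
matrix \cite{Her70}.
Goto, Kien, Matsuoka, and Truong found a counterpart for almost symmetric
semigroups with any number of generators \cite{GKMT18}. In their theorem
the pseudo-Frobenius numbers form an arithmetic progression, and it is
expected that this property alone is responsible for the determinantal
equations.

We fix the following notation.

\begin{notation}\label{not:base}
Let $H$ be a numerical semigroup with minimal generators
$a_1,\ldots,a_n$, listed in any order, where $n\ge3$. Let $k$ be a field,
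let $R=k[H]$, and let $S=k[X_1,\ldots,X_n]$ with $\deg X_j=a_j$.
The kernel of the graded surjection $S\to R$ is denoted by $I_H$. Put
\[
 \PF(H)=\{f\in\Z\setminus H\mid f+a_j\in H\text{ for }1\le j\le n\}.
\]
For $x,y\in\Z$, we write $x\preceq y$ if $y-x\in H$.
A \emph{factorization} of $s\in H$ is an expression $s=\sum_j s_ja_j$
with integers $s_j\ge0$. The ideal of $2\times2$ minors of a matrix is
denoted by $\I_2(-)$.
\end{notation}

We say that $H$ is \emph{determinantal} if, after renumbering the
generators,
\begin{equation}\label{eq:matrix}
 I_H=\I_2\begin{pmatrix}
 X_1^{m_1}&\cdots&X_{n-1}^{m_{n-1}}&X_n^{m_n}\\
 X_2^{\ell_2}&\cdots&X_n^{\ell_n}&X_1^{\ell_1}
 \end{pmatrix}
\end{equation}
for some positive integers $m_j$ and $\ell_j$. In this case $\PF(H)$ is an
arithmetic progression of length $n-1$ \cite[Theorem~3]{KM20}.
The converse is the open part of a conjecture of Cuong, Kien, Matsuoka,
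and Truong; see \cite[Conjecture~1.1]{KMO25}.

\begin{conjecture}\label{conj:main}
If $\PF(H)$ is an arithmetic progression of length $n-1$, then $H$ is
determinantal.
\end{conjecture}

Besides the almost symmetric case, Conjecture~\ref{conj:main} is known
for semigroups of maximal embedding dimension \cite{KM20}, for stretched
semigroups \cite{KMO25}, and for multiplicity at most $2n-2$
\cite{Tak25}.
Kien proved it when the term preceding the progression has a unique
factorization \cite[Theorem~3.7]{Kie26}.
Kobayashi and Matsuoka proved it when $k[[H]]$ is Golod and when $n=4$
\cite{KoM26}.
The result closest to ours is due to Murai and Takahashi
\cite[Theorem~1.3]{MT26}. They treated the case where $n=4$ and, for some
$i$, every element of the Ap\'ery set
\[
 \Ap(H,a_i)=\{s\in H\mid s-a_i\notin H\}
\]
has a unique factorization.

The maximal elements of $\Ap(H,a_i)$ with respect to $\preceq$ are the
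numbers $f+a_i$ with $f\in\PF(H)$. Our main theorem needs the uniqueness
for only one of them. It places no restriction on $n$, and the length of
the progression is not prescribed in advance.

\begin{theorem}\label{thm:main}
Under Notation~\ref{not:base}, suppose that
\[
 \PF(H)=\{h+\alpha,h+2\alpha,\ldots,h+r\alpha\}
\]
for integers $h$, $\alpha\ne0$, and $r\ge2$. Suppose also that $f+a_i$ has
a unique factorization for some $f\in\PF(H)$ and some $i$.
Then $r\le n-1$, and the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $r=n-1$.
\item $I_H$ is generated by the $2\times2$ minors of a $2\times n$ matrix
      of homogeneous elements of positive degree.
\item $H$ is determinantal.
\end{enumerate}
In this case the presentation \eqref{eq:matrix} can be chosen so that
$i=1$ and the following hold, with indices read modulo $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
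\item $m_ja_j+\alpha=\ell_{j+1}a_{j+1}$ for every $j$, and
      $h=\sum_{j=1}^n(m_j-1)a_j$.
\item If $f=h+p\alpha$, then the factorization of $f+a_1$ is
\[
 \sum_{j=2}^{p}(\ell_j-1)a_j+(\ell_{p+1}+m_{p+1}-1)a_{p+1}
 +\sum_{j=p+2}^{n}(m_j-1)a_j.
\]
\end{enumerate}
\end{theorem}

Thus, in a counterexample to Conjecture~\ref{conj:main}, each of the
$n(n-1)$ sums $f+a_i$ has at least two factorizations.
We have not been able to exclude this possibility, and the conjecture
itself is not settled here.
Theorem~\ref{thm:main} does contain the theorem of Murai and Takahashi,
extended to all $n$, as well as the cases treated in
\cite{KM20,KMO25,Tak25}. Moreover, for $n\le5$ its hypothesis is satisfied
by every determinantal semigroup.

The proof rests on a count of generators. If $w=f+a_i$ has a unique
factorization, then the elements $s\in H$ with $s\not\preceq w$ form an
ideal generated by $n$ multiples of $a_1,\ldots,a_n$. We follow these
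generators under translation by $\pm\alpha$ and show that they occupy $r$
different levels. When $n\le r+1$, there is room for at most one more
generator, and this determines the matrix.
A count of the same kind, for the action of a canonical ideal on the
generators of an ideal, appears in \cite[Lemma~2.2]{HM26}.

In Section~2 we define the levels and prove their basic properties.
Theorem~\ref{thm:main} is proved in Section~3.
In Section~4 we derive the applications, decide which sums $f+a_i$ have a
unique factorization in a determinantal semigroup, and close with examples
and a question.

\section{Levels and the embedding dimension}

In this section and the next, we assume that
$\PF(H)=\{h+\alpha,\ldots,h+r\alpha\}$ with $r\ge2$ and $\alpha\ne0$.
We allow $\alpha$ to be negative. The assumption is therefore preserved
when $(h,\alpha)$ is replaced by $(h+(r+1)\alpha,-\alpha)$, and we refer to
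this as \emph{reversing $\alpha$}.

For $x\in\Z$, we have $x\notin H$ if and only if $x\preceq f$ for some
$f\in\PF(H)$; see \cite[Proposition~2.19]{RG09}. In our situation this
reads
\begin{equation}\label{eq:dual}
 x\notin H\quad\Longleftrightarrow\quad
 h+l\alpha-x\in H\ \text{ for some }1\le l\le r.
\end{equation}
For $r=n-1$, the first two assertions below can be found in
\cite[Sections~2 and~3]{KoM26}. The same proofs work for every $r$.

\begin{lemma}\label{lem:gap}
The following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $h,\,h+(r+1)\alpha\in H$, and $i\alpha\notin H$ for $1\le|i|\le r$.
\item If $s,\,s+m\alpha\in H$ with $0\le m\le r$, then $s+i\alpha\in H$
      for $0\le i\le m$.
\item If $s-a_j\in H$ and $s-a_j+\alpha\notin H$, then
      $a_j\not\preceq s+i\alpha$ for $1\le i\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $h+\alpha$ and $h+2\alpha$ belong to $\PF(H)$, we have
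$\alpha\notin H$. By \eqref{eq:dual}, $h+(l-1)\alpha\in H$ for some
$1\le l\le r$, and necessarily $l=1$. Hence $h\in H$. For $1\le i\le r$ we
get $i\alpha\notin H$, because $h+i\alpha\notin H$. The remaining
assertions follow by reversing $\alpha$.

(2) Suppose not, and let $i\ge1$ be the least integer with
$s+i\alpha\notin H$; thus $i<m$. By \eqref{eq:dual},
$h+(l-i)\alpha-s\in H$ for some $1\le l\le r$. Adding $s+(i-1)\alpha$
shows that $l=1$. Adding $s+m\alpha$ then gives $h+(1+m-i)\alpha\in H$,
which is impossible since $2\le1+m-i\le r$.

(3) Apply (2) to $s-a_j$.
\end{proof}

From now on, we assume that
\[
 w=h+p\alpha+a_1
\]
has a unique factorization, where $1\le p\le r$. Put $q=r+1-p$ and
$M=a_1+H$. Reversing $\alpha$ interchanges $p$ and $q$. Note that
$1\le p,q\le r$ and $p+q\ge3$. We have
\begin{equation}\label{eq:row}
 w+i\alpha\in H\quad(-p\le i\le q),\qquad
 w+i\alpha\notin M\quad(-p<i<q).
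\end{equation}
For $x,m\in\Z$, applying \eqref{eq:dual} to $w+m\alpha-x$ gives
\begin{equation}\label{eq:window}
 x\not\preceq w+m\alpha\quad\Longleftrightarrow\quad
 x+i\alpha\in M\ \text{ for some $i$ with }-p<i+m<q.
\end{equation}

Write the factorization of $w$ as $\sum_j(c_j-1)a_j$, so that $c_1=1$, and
put
\[
 b_j=c_ja_j,\qquad D=\{s\in H\mid s\preceq w\}.
\]
Every $s\in D$ has a unique factorization $s=\sum_js_ja_j$, and
$0\le s_j<c_j$. We call $s_j$ the $j$th \emph{coordinate} of $s$, and put
$\supp s=\{j\mid s_j>0\}$. In particular, $1\notin\supp s$.
On $D$, the order $\preceq$ is the coordinatewise order. For $s,t\in D$, we
have $s+t\in D$ if and only if $s_j+t_j<c_j$ for all $j$, and then the
coordinates add. Finally,
\begin{equation}\label{eq:ideal}
 H\setminus D=\bigcup_{j=1}^n(b_j+H).
\end{equation}

By \eqref{eq:window} and Lemma~\ref{lem:gap}(2), the set
\[
 \Lambda_j=\{i\in\Z\mid -p<i<q,\ b_j+i\alpha\in M\}
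\]
is a nonempty interval of integers. Let $\lambda(j)$ be its element of
least absolute value. We call $\lambda(j)$ the \emph{level} of $j$, and put
\[
 L_i=\{j\mid\lambda(j)=i\}\qquad(-p<i<q).
\]
There are $r$ of these sets, and $1\in L_0$. Reversing $\alpha$ changes the
sign of every level.

\begin{lemma}\label{lem:level}
The following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $m\ge1$ and $b_j\preceq w+m\alpha$, then $\lambda(j)\ge q-m$.
\item If $\lambda(j)\ge1$, then $b_{j'}\preceq b_j+\alpha$ for some $j'$
      with $\lambda(j')\ge\lambda(j)-1$. If $\lambda(j)=1$, we may take
      $j'=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $w+(m+\lambda(j))\alpha\in M$ and $m+\lambda(j)>-p$.
Hence $m+\lambda(j)\ge q$ by \eqref{eq:row}.

(2) The case $\lambda(j)=1$ is clear, since $b_1=a_1$. Let
$i=\lambda(j)\ge2$. Then $b_j+\alpha\in H$ by Lemma~\ref{lem:gap}(2), and
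$b_j+\alpha\notin D$ by \eqref{eq:window}. So \eqref{eq:ideal} gives $j'$
with $b_{j'}\preceq b_j+\alpha$. It follows that
$b_j+(\lambda(j')+1)\alpha\in M$. If $\lambda(j')+1<i$, then
$\lambda(j')+1$ belongs to $\Lambda_j$, whose least element is $i$. This is
a contradiction.
\end{proof}

For the rest of this section and in Section~3, we assume in addition that
\[
 n\le r+1.
\]
Our goal is to show that equality holds and that $H$ is determinantal.

By a \emph{path} we mean a sequence $j_1,\ldots,j_u$ of indices with
$j_1\in L_{q-1}$ and $j_u\in L_0$ such that
\[
 \lambda(j_m)\ge1,\qquad b_{j_{m+1}}\preceq b_{j_m}+\alpha,\qquad
 \lambda(j_{m+1})\ge\lambda(j_m)-1\qquad(1\le m<u),
\]
and such that $j_u=1$ if $u>1$.

\begin{lemma}\label{lem:path}
The following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every index in $L_{q-1}$ is the first term of a path. The terms of a
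      path are distinct, at most $r$ of them have positive level, and the
      path meets each of $L_0,\ldots,L_{q-1}$.
\item $L_i\ne\emptyset$ for every $-p<i<q$. Hence either $n=r$ and every
      $L_i$ has one element, or $n=r+1$ and one $L_i$ has two elements
      while the others have one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider a sequence of indices of positive level satisfying
$b_{j_{m+1}}\preceq b_{j_m}+\alpha$. If $j_m=j_{m'}$ with $m<m'$, then
$(m'-m)\alpha\in H$, so that $m'-m>r$ by Lemma~\ref{lem:gap}(1). There are
at most $n-1\le r$ indices of positive level. Therefore the sequence has at
most $r$ terms, and they are distinct. Consequently, repeated use of
Lemma~\ref{lem:level}(2) stops and produces a path. A path meets all the
indicated sets because the level drops by at most one at each step.

(2) We have $w+\alpha\in H\setminus D$, since $-\alpha\notin H$. By
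\eqref{eq:ideal} and Lemma~\ref{lem:level}(1), $L_{q-1}\ne\emptyset$. Now
(1) shows that $L_0,\ldots,L_{q-1}$ are nonempty. Reversing $\alpha$ gives
the negative levels.
\end{proof}

To locate the remaining index, we study how $w$ itself is moved by
$\pm\alpha$. Let $\cA$ and $\cB$ be the sets of $\preceq$-minimal elements
of
\[
 \{s\in D\mid s+\alpha\in H\}\qquad\text{and}\qquad
 \{t\in D\mid t-\alpha\in H\},
\]
respectively. Both are nonempty by \eqref{eq:row}, and neither contains
$0$. We call $s\in\cA$ \emph{inner} if $s+\alpha\in D$, and \emph{outer}
otherwise. The same terms apply to $t\in\cB$, with $t-\alpha$ in place of
$s+\alpha$. Reversing $\alpha$ interchanges $\cA$ and $\cB$.

\begin{lemma}\label{lem:moves}
Let $s\in\cA$. Then the following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $a_j\preceq s+\alpha$, then $j\in L_{q-1}\setminus\supp s$.
\item If $s$ is inner, then $s+\alpha$ is an inner element of $\cB$, and
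      \[
       \supp s\subseteq L_{1-p},\qquad\supp(s+\alpha)\subseteq L_{q-1}.
      \]
\item If $s$ is outer, then $b_j\preceq s+\alpha$ for some $j\in L_{q-1}$,
      and every path beginning with such a $j$ is disjoint from $\supp s$.
\item If $t\in\cB$ and $s+t\in D$, then $t=s+\alpha$. In particular, $s$
      and $t$ are inner.
\end{enumerate}
\end{lemma}
\begin{proof}
By the minimality of $s$ and Lemma~\ref{lem:gap}(3),
\begin{equation}\label{eq:avoid}
 a_j\not\preceq s+i\alpha\qquad(j\in\supp s,\ 1\le i\le r).
\end{equation}

(1) By \eqref{eq:avoid}, $j\notin\supp s$. Hence
$(c_j-1)a_j\preceq w-s$, and so $b_j\preceq(w-s)+(s+\alpha)=w+\alpha$.
Now use Lemma~\ref{lem:level}(1).

(2) Suppose that $t\in D$ satisfies $t\preceq s+\alpha$ and
$t-\alpha\in H$. Then $t-\alpha\preceq s$, so $t-\alpha=s$ by minimality.
Thus $s+\alpha\in\cB$. The two inclusions follow from (1) and its reversed
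form.

(3) The index $j$ exists by \eqref{eq:ideal} and (1). The $m$th term of a
path beginning with $j$ satisfies $b_{j_m}\preceq s+m\alpha$. If $j_m\ne1$,
then $m\le r$ by Lemma~\ref{lem:path}(1), and $j_m\notin\supp s$ by
\eqref{eq:avoid}. Also $1\notin\supp s$.

(4) Since $(s+\alpha)+(t-\alpha)=s+t\in D$, both summands on the left
belong to $D$, and the equality holds coordinatewise. The supports of $s$
and $s+\alpha$ are disjoint by (1). Therefore $s\preceq t-\alpha$, that is,
$s+\alpha\preceq t$. The minimality of $t$ gives $t=s+\alpha$.
\end{proof}

The next lemma produces elements of $\cA$ from elements of $\cB$.

\begin{lemma}\label{lem:partner}
Let $t\in\cB$ and $j\in\supp t$. Then the following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $t$ is outer, then $j\in\supp s$ for some $s\in\cA$.
\item If $\cB=\{t\}$, then $(c_j-t_j)a_j$ is an outer element of $\cA$.
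\end{enumerate}
\end{lemma}
\begin{proof}
We first observe that
\begin{equation}\label{eq:complement}
 d\in D\ \text{ and }\ w-d-\alpha\notin H
 \quad\Longrightarrow\quad d+\alpha\in H.
\end{equation}
Indeed, \eqref{eq:window} with $m=-1$ gives $d+i\alpha\in M$ for some
$-p+1<i\le q$. As $d\in D$, \eqref{eq:window} with $m=0$ forces $i=q$.
Hence $d+\alpha\in H$ by Lemma~\ref{lem:gap}(2).

(1) Let $d=w-t+a_j\in D$. Then $w-d-\alpha=t-a_j-\alpha\notin H$ by the
minimality of $t$. By \eqref{eq:complement}, $s\preceq d$ for some
$s\in\cA$. If $j\notin\supp s$, then $s\preceq w-t$, and $t$ is inner by
Lemma~\ref{lem:moves}(4). Hence $j\in\supp s$.

(2) Let $d=(c_j-t_j)a_j\in D$. The $j$th coordinate of $w-d$ is $t_j-1$, so
$t\not\preceq w-d$. Since $\cB=\{t\}$, this gives $w-d-\alpha\notin H$.
By \eqref{eq:complement}, $s=ma_j\in\cA$ for some $1\le m\le c_j-t_j$.
As $j\in\supp s\cap\supp t$, we have $t\ne s+\alpha$ by
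Lemma~\ref{lem:moves}(1). Hence $s$ is outer by Lemma~\ref{lem:moves}(2),
and $s+t\notin D$ by Lemma~\ref{lem:moves}(4). The latter means that
$m+t_j\ge c_j$.
\end{proof}

\section{Proof of the main theorem}

We keep the assumptions of Section~2, including $n\le r+1$.
We first prove that $n=r+1$. We then single out one index $z$ and show
that all the other indices form two chains of relations between multiples
of the generators.

\begin{lemma}\label{lem:double}
The following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each of $\cA$ and $\cB$ has at most one inner element.
\item $n=r+1$. If $L_e$ denotes the level with two elements, then the
      support of every outer element of $\cA$ or $\cB$ is contained in
      $L_e$.
\item If $e\ge0$, then $\cA$ has at most one outer element, and its support
      consists of one index.
\end{enumerate}
\end{lemma}
\begin{proof}
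(1) By Lemma~\ref{lem:moves}(2) and its reversed form, $s\mapsto s+\alpha$
is a bijection between the inner elements of $\cA$ and those of $\cB$.
Since $p+q\ge3$, we have $q-1\ne1-p$, so one of $L_{q-1}$ and $L_{1-p}$ has
a single element. Reversing $\alpha$ if necessary, we may assume that
$L_{q-1}=\{j\}$. Then all inner elements of $\cB$ are multiples of $a_j$.
They are comparable, and hence equal.

(2) Let $t\in\cB$ be outer and let $j\in\supp t$. We claim that
$L_{\lambda(j)}$ has two elements. If $\lambda(j)\le0$, then the reversed
forms of Lemmas~\ref{lem:moves}(3) and~\ref{lem:path}(1) give an element of
$L_{\lambda(j)}$ outside $\supp t$. Suppose that $\lambda(j)>0$. By
Lemma~\ref{lem:partner}(1), $j\in\supp s$ for some $s\in\cA$, and $s$ is
outer by Lemma~\ref{lem:moves}(2). Hence $L_{\lambda(j)}$ has an element
outside $\supp s$, by Lemmas~\ref{lem:moves}(3) and~\ref{lem:path}(1).
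This proves the claim. By symmetry, it also holds for the outer elements of
$\cA$.

It remains to see that an outer element exists. If $\cB$ has none, then
$\cB$ has only one element by (1), and Lemma~\ref{lem:partner}(2) gives an
outer element of $\cA$. Thus $n=r+1$ by Lemma~\ref{lem:path}(2).

(3) Write $L_e=\{z,z'\}$, and let $s\in\cA$ be outer. Some path is disjoint
from $\supp s$, and this path meets $L_e$ because $e\ge0$. Hence $s$ is a
multiple of $a_z$ or of $a_{z'}$. Suppose that there is a second outer
element $s'$. As $s$ and $s'$ are incomparable, we may assume that
$\supp s=\{z\}$ and $\supp s'=\{z'\}$.

If $e<q-1$, then $L_{q-1}$ has one element. By Lemma~\ref{lem:moves}(3), a
path beginning with it avoids both $z$ and $z'$, which is impossible.
If $e=q-1$, then Lemma~\ref{lem:moves}(1) and (3) give
\[
 s'\preceq b_{z'}\preceq s+\alpha,\qquad s\preceq b_z\preceq s'+\alpha.
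\]
Hence $2\alpha\in H$, contrary to Lemma~\ref{lem:gap}(1).
\end{proof}

\begin{lemma}\label{lem:single}
There is $z\in L_e$ such that one of the sets $\cA$ and $\cB$ consists of a
single multiple of $a_z$.
\end{lemma}
\begin{proof}
Reversing $\alpha$ if necessary, we may assume that $e\ge0$.

Suppose first that $\cA=\{s\}$. If $s$ is outer, then the assertion follows
from Lemma~\ref{lem:double}(2) and (3). Let $s$ be inner. For each
$j\in\supp s$, the reversed form of Lemma~\ref{lem:partner}(2) gives an
outer element of $\cB$ with support $\{j\}$. Hence $\supp s\subseteq L_e$.
On the other hand, $\supp s\subseteq L_{1-p}$ by Lemma~\ref{lem:moves}(2).
Therefore $e=0$, and $\supp s$ is the one-element set $L_0\setminus\{1\}$.

Suppose next that $\cA$ has more than one element. By
Lemma~\ref{lem:double}, $\cA=\{s_0,s\}$, where $s_0$ is inner and $s$ is an
outer multiple of $a_z$ for some $z\in L_e$. Put $t_0=s_0+\alpha\in\cB$.
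By Lemma~\ref{lem:moves}(4), $s+t_0\notin D$. Hence
$z\in\supp t_0\subseteq L_{q-1}$, and $e=q-1$. If $t\in\cB$ were outer,
then $\supp t\subseteq L_{q-1}$ would be disjoint from
$\supp s_0\subseteq L_{1-p}$. This would give $s_0+t\in D$, contrary to
Lemma~\ref{lem:moves}(4). Thus $\cB=\{t_0\}$. By
Lemma~\ref{lem:partner}(2), for each $j\in\supp t_0$ the set $\cA$ contains
an outer multiple of $a_j$. Therefore $\supp t_0=\{z\}$.
\end{proof}

Fix $z$ as in Lemma~\ref{lem:single}; note that $z\ne1$. For $-p<i<q$, let
$y_i$ be the unique element of $L_i\setminus\{z\}$. In particular,
$y_0=1$.

\begin{lemma}\label{lem:chain}
Let $s=ma_z\in\cA$. Suppose that $s$ is outer or $\cA=\{s\}$, and that no
element of $\cA$ is a multiple of $a_{y_i}$ with $i\ge1$. Then the
following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $s+\alpha$ is a positive multiple of $a_{y_{q-1}}$.
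\item $b_{y_i}+\alpha$ is a positive multiple of $a_{y_{i-1}}$ for
      $1\le i<q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $y=y_{q-1}$. By Lemma~\ref{lem:moves}(1), $a_y$ is the only
generator that can occur in a factorization of $s+\alpha$. Also
$s+\alpha\ne0$, since $-\alpha\notin H$.

(2) We may assume that $q\ge2$. If $s$ is outer, then
$b_y\preceq s+\alpha$, and a path beginning with $y$ avoids $z$ by
Lemma~\ref{lem:moves}(3). If $s$ is inner, then $\lambda(z)=1-p\le0$, and
again the path avoids $z$. Its terms are distinct and the level drops by at
most one at each step, so the path is $y_{q-1},\ldots,y_1,y_0$. Hence
\begin{equation}\label{eq:chain}
 a_{y_{i-1}}\preceq b_{y_{i-1}}\preceq b_{y_i}+\alpha
 \preceq b_{y_{i'}}+(i'-i+1)\alpha
 \qquad(1\le i\le i'<q).
\end{equation}

Fix $1\le i<q$, and let $j$ be any index with
$a_j\preceq b_{y_i}+\alpha$. It suffices to show that $j=y_{i-1}$.

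Let $i\le i'<q$. No element of $\cA$ is a multiple of $a_{y_{i'}}$, so
$b_{y_{i'}}-a_{y_{i'}}+\alpha\notin H$. By Lemma~\ref{lem:gap}(3) and
\eqref{eq:chain}, we get $j\ne y_{i'}$.

Put $\nu=q-i+1$, so that $2\le\nu\le r$, and put
\[
 u=w-s-(c_y-1)a_y\in D.
\]
By (1), $u+b_y\preceq w+\alpha$. By \eqref{eq:chain},
$a_j\preceq b_y+(\nu-1)\alpha$. Therefore
\begin{equation}\label{eq:background}
 u+a_j\preceq w+\nu\alpha.
\end{equation}

We claim that $j\ne z$. If $s$ is outer, then $a_j\preceq s+\nu\alpha$, and
the claim follows from \eqref{eq:avoid}. Suppose that $\cA=\{s\}$ and
$j=z$. The $z$th coordinate of $u$ is $c_z-1-m$. Hence $d=(c_z-m)a_z$
satisfies $d\preceq w+\nu\alpha$ by \eqref{eq:background}, and also
$d\preceq w$. Lemma~\ref{lem:gap}(2) gives $w-d+\alpha\in H$, so that
$s\preceq w-d$. This is impossible, because the $z$th coordinate of $w-d$
is $m-1$.

Since $j\ne y,z$, the $j$th coordinate of $u$ is $c_j-1$. Thus
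$b_j\preceq w+\nu\alpha$ by \eqref{eq:background}, and
Lemma~\ref{lem:level}(1) gives $\lambda(j)\ge q-\nu=i-1$. The only index
that has not been excluded is $y_{i-1}$.
\end{proof}

The last step passes from relations to the defining ideal. It is a form of
the criterion of Murai and Takahashi \cite[Theorem~1.2]{MT26}. We include a
short proof by canonical modules, in the manner of \cite{GKMT18}.

\begin{lemma}\label{lem:ideal}
Suppose that $r=n-1$ and that positive integers $m_j$, $\ell_j$ satisfy
Theorem~\textup{\ref{thm:main}(a)}. Then \eqref{eq:matrix} holds.
\end{lemma}
\begin{proof}
Let $J$ be the ideal on the right side of \eqref{eq:matrix}. It is graded
and contained in $I_H$. The minor on the columns $j-1$ and $j$ shows that
$X_j$ is nilpotent modulo $J+(X_{j-1})$ for $2\le j\le n$. Hence
$S/(J+(X_1))$ is Artinian, and $J$ has height $n-1$.
By \cite{EN62}, $S/J$ is Cohen--Macaulay and is resolved by the
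Eagon--Northcott complex. The last free module has generators in the
degrees $\sum_jm_ja_j+l\alpha$ with $1\le l\le n-1$. Therefore the graded
canonical module $\omega_{S/J}$ has $n-1$ generators, of degrees
\[
 \sum_ja_j-\sum_jm_ja_j-l\alpha=-(h+l\alpha)\qquad(1\le l\le n-1).
\]
By Lemma~\ref{lem:gap}(1), $S$ is zero in degree $i\alpha$ for
$1\le|i|\le n-2$. So $\omega_{S/J}$ has dimension at most one in each
degree $-(h+l\alpha)$.

The submodule $\omega_R=\Hom_{S/J}(R,\omega_{S/J})$ of $\omega_{S/J}$ is
nonzero in degree $-f$ for every $f\in\PF(H)$
\cite[Example~(2.1.9)]{GW78}. It therefore contains all the generators, and
$I_H\,\omega_{S/J}=0$. Since $\omega_{S/J}$ is a faithful $S/J$-module, we
obtain $I_H=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (3) $\Rightarrow$ (2) is clear. If (2) holds, then the
Eagon--Northcott complex is a minimal free resolution of $R$, so $R$ has
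type $n-1$. This gives (1).

Now renumber the generators so that $i=1$, write $f=h+p\alpha$, and suppose
that $r\ge n-1$. Then all the assumptions of Section~2 are satisfied, and
$r=n-1$ by Lemma~\ref{lem:double}(2). This proves the inequality in the
theorem. It remains to establish (3), (a), and (b).

Suppose that $\cB=\{t\}$ in Lemma~\ref{lem:single}, with $t=\ell a_z$.
By Lemma~\ref{lem:partner}(2), $s=ma_z$ is an outer element of $\cA$, where
$m=c_z-\ell$. If $s'\in\cA$ were a multiple of $a_{y_i}$ with $i\ge1$, then
$s'+t\in D$. By Lemma~\ref{lem:moves}(4) and (2), this would give
$i=1-p\le0$. Hence Lemma~\ref{lem:chain} applies to $s$. Its reversed form
applies to $t$, because $\cB=\{t\}$. If instead $\cA$ is the one-element
set in Lemma~\ref{lem:single}, we reverse $\alpha$ in this argument.

In either case, $c_z=\ell+m$ for positive integers $\ell$ and $m$, and
\[
 \begin{aligned}
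 ma_z+\alpha&\in\Z_{>0}\,a_{y_{q-1}},&
 b_{y_i}+\alpha&\in\Z_{>0}\,a_{y_{i-1}}&&(1\le i<q),\\
 \ell a_z-\alpha&\in\Z_{>0}\,a_{y_{1-p}},&
 b_{y_{-i}}-\alpha&\in\Z_{>0}\,a_{y_{1-i}}&&(1\le i<p).
 \end{aligned}
\]
Rename the indices
\[
 y_0,\ y_{-1},\ \ldots,\ y_{1-p},\ z,\ y_{q-1},\ \ldots,\ y_1
\]
as $1,2,\ldots,n$, in this order. The relations above then take the form
$m_ja_j+\alpha=\ell_{j+1}a_{j+1}$ for $1\le j\le n$, where
\[
 c_j=\ell_j\quad(2\le j\le p),\qquad
 c_{p+1}=\ell_{p+1}+m_{p+1},\qquad
 c_j=m_j\quad(p+2\le j\le n).
\]
This proves (b). Moreover,
\[
 h=w-p\alpha-a_1
  =\sum_{j=2}^n(c_j-1)a_j+\sum_{j=1}^p(m_ja_j-\ell_{j+1}a_{j+1})-a_1
  =\sum_{j=1}^n(m_j-1)a_j.
\]
Thus (a) holds, and (3) follows from Lemma~\ref{lem:ideal}.
\end{proof}

\section{Ap\'ery sets and determinantal semigroups}

We return to the general setting of Notation~\ref{not:base}.
The following consequences of Theorem~\ref{thm:main} hold in every
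embedding dimension.

\begin{corollary}\label{cor:apery}
Suppose that $\PF(H)$ is an arithmetic progression of length $n-1$. Then
$H$ is determinantal in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For some $i$, every element of $\Ap(H,a_i)$ has a unique
      factorization.
\item For some $i$, one of the maximal elements of $\Ap(H,a_i)$ is a
      minimal generator of $H$.
\end{enumerate}
\end{corollary}
\begin{proof}
The maximal elements of $\Ap(H,a_i)$ are the numbers $f+a_i$ with
$f\in\PF(H)$, and a minimal generator has a unique factorization.
\end{proof}

For $n=4$, case (1) is \cite[Theorem~1.3]{MT26}.
Case (2) explains the results of \cite{KM20,KMO25,Tak25} at once. Indeed,
let $a_i$ be the multiplicity of $H$. Then $\Ap(H,a_i)$ has $n-1$ maximal
elements, while only $a_i-n$ of its elements are neither zero nor minimal
generators. So (2) holds if $a_i\le2n-2$. In the stretched case, the square
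of the maximal ideal of the Artinian reduction is uniserial. Hence at most
one maximal element fails to be a minimal generator, and (2) holds again.

We next ask how restrictive the hypothesis of Theorem~\ref{thm:main} is.
Suppose that \eqref{eq:matrix} holds. Then
$\alpha=\ell_{j+1}a_{j+1}-m_ja_j$ is independent of $j$, and
\[
 \PF(H)=\{h+\alpha,\ldots,h+(n-1)\alpha\},\qquad
 h=\sum_{j=1}^n(m_j-1)a_j,
\]
by \cite[Theorem~3]{KM20}. For $n=4$, the following proposition is
contained in \cite[Section~2]{MT26}.

\begin{proposition}\label{prop:rows}
Suppose that \eqref{eq:matrix} holds, and let $1\le p\le n-1$. Put
\[
 U=\{p+1\}\cup\{i\mid2\le i\le p,\ m_i<\ell_i\},\qquad
 V=\{p+1\}\cup\{j\mid p+2\le j\le n,\ \ell_j<m_j\}.
\]
Then $h+p\alpha+a_1$ has a unique factorization if and only if
$\max V-\min U\le1$.
\end{proposition}
\begin{proof}
The expression in Theorem~\ref{thm:main}(b) is a factorization of
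$h+p\alpha+a_1$. Let $W\in S$ be the corresponding monomial. Since the
minors generate $I_H$, the factorization is unique if and only if no term
of a minor divides $W$. These terms are the monomials
$X_i^{m_i}X_j^{\ell_j}$ with $j\not\equiv i+1\pmod n$. Those with $i=j$ do
not divide $W$. For $i\ne j$, such a term divides $W$ if and only if
$i\in U$ and $j\in V$. In that case $2\le i<j\le n$, and the condition
$j\not\equiv i+1$ means that $j-i\ge2$.
\end{proof}

\begin{corollary}\label{cor:five}
Suppose that $n\le5$. Then the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $H$ is determinantal.
\item $\PF(H)$ is an arithmetic progression of length $n-1$, and $f+a_i$
      has a unique factorization for some $f\in\PF(H)$ and some $i$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, (2) implies (1). Assume (1).
Proposition~\ref{prop:rows} gives a unique factorization for $p=1$ if
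$m_j\le\ell_j$ for $4\le j\le n$, and for $p=n-1$ if $m_j\ge\ell_j$ for
$2\le j\le n-2$. We may permute the indices cyclically. It is therefore
enough to find $n-3$ cyclically consecutive indices on which $m_j-\ell_j$
is always nonnegative or always nonpositive. This is trivial for $n\le4$.
For $n=5$ it holds because signs cannot alternate around a cycle of odd
length.
\end{proof}

\begin{example}
Let $H=\langle12,14,15,17\rangle$, which is considered in \cite{KoM26}.
Then $\PF(H)=\{33,35,37\}$. None of the four Ap\'ery sets has unique
factorizations, as is shown by
\[
 \begin{aligned}
 33+12&=3\cdot15=2\cdot14+17,& 37+14&=3\cdot17=3\cdot12+15,\\
 33+15&=4\cdot12=14+2\cdot17,& 37+17&=2\cdot12+2\cdot15=12+3\cdot14.
 \end{aligned}
\]
However, $w=35+12=2\cdot15+17$ has a unique factorization, so
Theorem~\ref{thm:main} applies. Here $\alpha=2$ and $p=q=2$. The numbers
$b_1,\ldots,b_4$ are $12,14,45,34$, with levels $0,-1,-1,1$. We have
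$\cA=\{15\}$ and $\cB=\{17,30\}$, and $15\in\cA$ is inner. Thus $z=3$, and
the proof in Section~3 gives
\[
 I_H=\I_2\begin{pmatrix}X_1&X_2^2&X_3&X_4^2\\
                        X_2&X_3^2&X_4&X_1^3\end{pmatrix}.
\]
\end{example}

\begin{example}
The inequality in Theorem~\ref{thm:main} can be strict. For
$H=\langle6,7,8,9\rangle$, we have $\PF(H)=\{10,11\}$, and $11+6=8+9$ has a
unique factorization. Here $r=2$ and $n=4$.
\end{example}

The proof of Corollary~\ref{cor:five} does not extend to $n=6$. If the
differences $m_j-\ell_j$ are nonzero and alternate in sign, then the
inequality in Proposition~\ref{prop:rows} fails for every $p$ and every
cyclic numbering. For $n=5$, on the other hand, Corollary~\ref{cor:five}
shows that Conjecture~\ref{conj:main} is equivalent to an affirmative
answer to the following question.

\begin{question}
Let $H$ have five minimal generators, and suppose that $\PF(H)$ is an
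arithmetic progression of length four. Must one of the twenty sums $f+a_i$
have a unique factorization?
\end{question}

\end{document}
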